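\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathbb G}
\newcommand{\SD}{\mathcal D}
\newcommand{\SM}{\mathcal M}
\newcommand{\SP}{\mathcal P}
\newcommand{\SK}{\mathcal K}
\newcommand{\SC}{\mathcal C}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\hP}{\widehat\Phi}

\begin{document}

\title[Lipschitz classification of Bedford-McMullen carpets]
{Lipschitz classification of all totally disconnected Bedford-McMullen carpets with uniform horizontal fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

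\begin{abstract}
Yang and Zhang classified, up to Lipschitz equivalence, the totally disconnected Bedford-McMullen carpets with uniform horizontal fibers that have vacant rows and share an expanding matrix. We remove the last two restrictions. Without vacant rows the answer depends on how neighbouring rows touch. We record this in a contact profile, and derive from it a complete invariant.
\end{abstract}
\maketitle

\section{\textbf{Introduction}}

Fix integers $n>m\geq 2$, put $A=\operatorname{diag}(n,m)$ and $\sigma=\log m/\log n$, and let $\SD\subset\{0,\dots,n-1\}\times\{0,\dots,m-1\}$ have $N\ge2$ elements. The \emph{Bedford-McMullen carpet} $E=K(n,m,\SD)$ is the non-empty compact solution of $AE=E+\SD$. Write $\SD_j=\{i;\ (i,j)\in\SD\}$, and call row $j$ \emph{vacant} if $\SD_j=\emptyset$. The carpet has \emph{uniform horizontal fibers} if the non-empty $\SD_j$, say $s$ in number, have a common cardinality $a$. Let $\SM_{t,r}(n,m)$ be the class of totally disconnected carpets with this property. We write $X\sim Y$ if there is a bi-Lipschitz bijection $X\to Y$.

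The Lipschitz classification of Cantor sets goes back to \cite{CP,FM}; see \cite{RRX,XX10,XX13} for later work on self-similar sets. For carpets, several invariants are known: the presence of vacant rows \cite{MXX}, the multifractal spectrum of the uniform Bernoulli measure \cite{RYZ,BK}, and the point-wise doubling indices \cite{RXZ}. Li, Li and Miao \cite{LLM} proved that totally disconnected carpets with the same matrix and the same sequence $(\#\SD_j)_j$ are equivalent if distinct rows never touch; see also \cite{YZ23}. The result closest to ours is the following theorem of Yang and Zhang.

\begin{prop}[\cite{YZ}]\label{prop:YZ}
If $E\in\SM_{t,r}(n,m)$ has vacant rows, then $E$ is equivalent to $\prod_{k\ge1}\{1,\dots,n_k\}$, where $n_1\cdots n_k=a^ks^{\lfloor k/\sigma\rfloor}$ and sequences whose longest common prefix has length $k$ are at distance $n^{-k}$. Two such carpets with the same $(n,m)$ are equivalent exactly when they have the same dimension (if $\sigma\in\Q$) or the same $(a,s)$ (if $\sigma\notin\Q$).
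\end{prop}

The aim of this paper is to classify the whole of $\bigcup_{n,m}\SM_{t,r}(n,m)$. The first step, which is the easy one, deals with the matrix. Let $v_p$ be the $p$-adic valuation, and use primed letters for the data of $F$.

\begin{thm}\label{thm:matrix}
Let $E\in\SM_{t,r}(n,m)$ and $F\in\SM_{t,r}(n',m')$.

$(i)$ If $E$ has vacant rows, then $E\sim F$ if and only if $F$ has vacant rows and
$$\frac{v_p(a)}{\log n}+\frac{v_p(s)}{\log m}=\frac{v_p(a')}{\log n'}+\frac{v_p(s')}{\log m'}\quad\text{for every prime }p.$$

$(ii)$ If $E$ has no vacant rows and $E\sim F$, then $F$ has none, and $(n^i,m^i,a^i)=((n')^{i'},(m')^{i'},(a')^{i'})$ for some integers $i,i'\ge1$.
\end{thm}

After iterating the two systems, we are left with the class $\SM(n,m,a)$ of totally disconnected carpets with $\#\SD_j=a$ for \emph{all} $j$. The invariants listed above are constant on this class. We shall see that it nevertheless splits into many Lipschitz classes.

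Call $\pi(x,y)=y$ the \emph{height} of $(x,y)$. The slice $E_y=E\cap\pi^{-1}(y)$ is the union of the \emph{upper slice} $E_y^+$, formed by the limits of points of $E$ of greater height, and the \emph{lower slice} $E_y^-$, defined likewise. Each carries a natural uniform measure $\nu$. The \emph{contact set} is $Z_y=E_y^+\cap E_y^-$, and the \emph{singular set} $\Sigma_y$ is the boundary of $Z_y$ in $E_y$. It is empty unless $y$ is a \emph{grid point}, that is, $y\in\Z[1/m]$. A grid point $x\neq0$ is uniquely $m^{-t}(j+mz)$ with $t,z\in\Z$ and $1\le j<m$. We put $\rk(x)=t$ and $d(x)=j$.

Let $C^+,C^-\subset[0,1]$ be the sets of numbers having a base $n$ expansion with digits in $\SD_0$, respectively $\SD_{m-1}$. Put $Z=C^+\cap C^-$ and
$$c=\#(\SD_0\cap\SD_{m-1}),\qquad \kappa=\#\Big(Z\setminus\bigcup_{i\in\SD_0\cap\SD_{m-1}}\frac{i+Z}{n}\Big)<n.$$

\begin{defi}
A carpet $E\in\SM(n,m,a)$ is \emph{rigid} if some $\Sigma_y$ has a finite non-zero number of isolated points, or a finite non-zero number of non-isolated points. Otherwise it is \emph{flexible}. The \emph{index} $\iota(E)$ is $0$ if every $\Sigma_y$ is finite. Otherwise it is $(1,\kappa)$ if $c=1$, and $(c,\min\{\kappa,1\})$ if $c\ge2$.

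For flexible $E$ and $1\le j<m$, put $t_E(j)=\nu(Z_{j/m})$ if $\iota(E)=0$. If $\iota(E)\ne0$, put $t_E(j)=0$ or $1$ according as $Z_{j/m}$ is empty or not.
\end{defi}

Rigid carpets need a finer invariant. The \emph{contact profile} $\Phi_U$ of a clopen set $U\subset E$ (Definition \ref{def:profile}) assigns to each height a finite list of numbers: the mass of the contact set, and some counts of exceptional points and of adjacent rectangles. Let $\SP_E$ be the additive group generated by the profiles of the clopen subsets of $E$ and of their rescaled translates.

Let $\G$ be the group of pairs $\gamma=(\alpha,J)$, where $\alpha(y)=\lambda y+y_0$ with $y_0\in\Z[1/m]$ and $\lambda$ a unit of $\Z[1/m]$, and $J$ is a positive unit of $\Z[1/a]$. It acts on profiles by moving heights by $\alpha$ and multiplying masses by $J$. Put
$$G_E=\{\gamma\in\G;\ \gamma\SP_E=\SP_E\},\qquad \SK_E=\SP_E/\langle\gamma\Phi-\Phi;\ \gamma\in G_E,\ \Phi\in\SP_E\rangle .$$
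Then $\SK_E$ is a finitely generated abelian group. Our main result is the following.

\begin{thm}\label{thm:main}
Let $E,F\in\SM(n,m,a)$. Then $E\sim F$ if and only if $\iota(E)=\iota(F)$ and one of the following holds.

$(i)$ Both are flexible, and for some unit $\lambda$ of $\Z[1/m]$ we have $t_F(d(\lambda x))=t_E(d(x))$ for all grid points $x\ne0$.

$(ii)$ Both are rigid, and for some $\gamma\in\G$ we have $\gamma\SP_E=\SP_F$ and $[\gamma\Phi_E]=[\Phi_F]$ in $\SK_F$.
\end{thm}

The invariant has a closed form if $E$ is \emph{corner-free}, meaning that $\SD$ does not contain two diagonally opposite corners of the $n\times m$ grid. Let $c_j=\#(\SD_{j-1}\cap\SD_j)$ for $1\le j<m$. Put $c(E)=0$ if all $c_j$ vanish, and $c(E)=c$ otherwise.

\begin{thm}\label{thm:explicit}
Let $E,F\in\SM(n,m,a)$ be corner-free. Then $E\sim F$ if and only if $c(E)=c(F)$ and either this number is $0$, or there is a unit $\lambda$ of $\Z[1/m]$ such that, for all grid points $x\neq 0$:

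$(i)$ if $c(E)=a$, then $c'_{d(\lambda x)}=c_{d(x)}$;

$(ii)$ if $2\le c(E)<a$, then $c'_{d(\lambda x)}>0$ exactly when $c_{d(x)}>0$;

$(iii)$ if $c(E)=1<a$, then $\lambda$ is also a unit of $\Z[1/a]$ and
$$a^{\rk(\lambda x)}c'_{d(\lambda x)}=|\lambda|\,a^{\rk(x)}c_{d(x)}.$$
\end{thm}

\begin{example}
Let $(n,m,a)=(11,4,2)$, $\SD_0=\{1,3\}$ and $\SD_3=\{3,5\}$. Define $E_1,\dots,E_4$ by letting $(\SD_1,\SD_2)$ be
$$(\{1,5\},\{7,9\}),\quad(\{1,3\},\{7,9\}),\quad(\{1,7\},\{5,9\}),\quad(\{7,9\},\{7,9\}).$$
All digits are odd and no column is full, so these carpets are totally disconnected. They have $c(E_i)=1$, and $(c_1,c_2,c_3)$ equals $(1,0,0)$, $(2,0,0)$, $(1,0,1)$, $(0,2,0)$. Taking $\lambda=2$ gives $E_3\sim E_4$. For the pair $E_1,E_2$, condition $(iii)$ at $x=1$ would force $\lambda=4^k$ and $2^{1-k}=4^k$. Hence $E_1\not\sim E_2$, although $E_2$ is equivalent to two disjoint copies of $E_1$ by Theorem \ref{thm:lift}.
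\end{example}

\begin{remark}
We do not treat carpets with non-trivial connected components. For rigid carpets that are not corner-free, we do not reduce Theorem \ref{thm:main}$(ii)$ to a closed formula.

Contact points were shown to be Lipschitz invariant in \cite{RXZ} for carpets of non-doubling type, a class disjoint from ours. An algebraic invariant in the spirit of $\SK_E$ is the ideal class of Xi and Xiong \cite{XX13}.
\end{remark}

The paper is organized as follows. Section 2 proves Theorem \ref{thm:matrix}, and Section 3 defines profiles. In Section 4 we construct maps between slices, and in Section 5 maps between carpets. The two cases of Theorem \ref{thm:main} are proved in Sections 6 and 7, and Theorem \ref{thm:explicit} in Section 8.

\section{\textbf{Components and measures}}

We attach to $E\in\SM_{t,r}(n,m)$ nested clopen partitions $\SC_k$, whose members are the \emph{components of rank} $k$, together with a measure $\mu$ and integers $P(k)$.

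If $E$ has vacant rows, replace it by the product in Proposition \ref{prop:YZ}. Take the cylinders, the uniform measure and $P(k)=a^ks^{\lfloor k/\sigma\rfloor}$.

Otherwise take the traces on $E$ of the connected components of the union of the $N^k$ basic rectangles of size $n^{-k}\times m^{-k}$, the uniform Bernoulli measure, and $P(k)=N^k$. By \cite{MXX} (restated in \cite[Section 2]{RYZ}), total disconnectedness implies that each connected component has at most $L_0$ rectangles, with $L_0$ independent of $k$. Note that $E$ meets each rectangle at every one of its heights.

In both cases, distinct components of rank $k$ are at least $n^{-k}$ apart, two points of one component are joined by a chain in it with steps $O(n^{-k})$, and $P(k)\mu(U)$ is a bounded positive integer for $U\in\SC_k$. The diameter of $U$ is $\asymp n^{-k}$ in the first case and $\asymp m^{-k}$ in the second.

The next lemma is the measure-preserving argument of \cite{CP,FM}, which was applied to carpets in \cite{RYZ}.

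\begin{lemma}\label{lem:density}
Let $f:E\to F$ be bi-Lipschitz and $k'=\lfloor k\log n/\log n'\rfloor$. There is $q$ such that, for $U\in\SC_k$, the set $f(U)$ is a union of components of rank $k'+q$ and lies in one of rank $\max\{k'-q,0\}$. On some component $f$ multiplies $\mu$ by a constant, and $P(k)/P'(k')$ takes finitely many values.
\end{lemma}

\begin{proof}
The first assertion follows by applying $f$ and $f^{-1}$ to chains. It shows that $P'(k')\mu(fU)$ lies in a finite set of positive numbers. Summing over $U\in\SC_k$ gives $P(k)\asymp P'(k')$. Thus the density $\mu(fU)/\mu(U)$ is bounded, and the ratio of the densities of a child and its parent lies in a finite set.

If the density of $U$ is close enough to the supremum, no child has larger density. By averaging, all children have the density of $U$, and by induction so do all descendants. This proves the remaining assertions.
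\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:matrix}}]
Let $E\sim F$. Comparing diameters in Lemma \ref{lem:density} shows that both or neither have vacant rows, and that $\sigma=\sigma'$ if neither has. In that case $N^k/(N')^{k'}$ takes finitely many values. So $N^i=(N')^{i'}$ for some $i,i'\ge1$, and $\log N/\log n=\log N'/\log n'$. This gives $(ii)$.

With vacant rows, $v_p(P(k))=\delta_pk\log n+O(1)$, where $\delta_p$ is the left side of the identity in $(i)$. So the identity is necessary. Conversely, assume it. For a large constant $L$ put $k_i=\lfloor 2iL/\log n\rfloor$ and $l_i=\lfloor(2i+1)L/\log n'\rfloor$. Then
$$P(k_0)\mid P'(l_0)\mid P(k_1)\mid P'(l_1)\mid\cdots .$$
Form the product of finite sets whose cardinalities are the successive quotients, with distance $e^{-kL}$ for a longest common prefix of length $k$. Grouping its factors in pairs, in the two possible ways, shows that it is equivalent to both $E$ and $F$.
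\end{proof}

\emph{From now on $E,F\in\SM(n,m,a)$.} We use the quasi-metric
$$\rho((x,y),(x',y'))=|x-x'|+|y-y'|^{1/\sigma},$$
which $A$ multiplies by $n$. On $E$ we have $\rho(z,z')\asymp n^{-k}$, where $k$ is the last rank at which $z,z'$ share a component. Hence bi-Lipschitz maps $E\to F$ are $\rho$-bi-Lipschitz. Conversely, $|z-z'|\asymp\rho(z,z')+|\pi z-\pi z'|$ on bounded sets. So a $\rho$-bi-Lipschitz map $f$ is bi-Lipschitz if $\pi f=h\pi$ with $h$ bi-Lipschitz.

We record two elementary tools.

\begin{lemma}\label{lem:anchor}
Let $X=\bigsqcup_{i\ge0}X_i$ and $X'=\bigsqcup_{i\ge0}X_i'$, and let $\psi:X_0\to X_0'$ be bi-Lipschitz. Suppose that for $i\ge1$ there are $r_i>0$ and \emph{anchors} $x_i\in X_0$ such that $X_i$ and $X_i'$ lie within $O(r_i)$ of $x_i$ and $\psi(x_i)$, and are at distance $\gtrsim r_i$ from their complements. Then any extension of $\psi$ sending each $X_i$ to $X_i'$ distorts boundedly the distance between two points not in the same $X_i$, $i\ge1$.
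\end{lemma}

\begin{proof}
Both distances are $\asymp r_i+r_j+\operatorname{dist}(x_i,x_j)$, where a point of $X_0$ is its own anchor and has radius $0$.
\end{proof}

\begin{lemma}\label{lem:dickson}
Given finitely many elements of an abelian group, every equality between two sums of them splits into such equalities with a bounded number of terms.
\end{lemma}

\begin{proof}
By Dickson's lemma, the non-zero solutions in non-negative integers have finitely many minimal elements.
\end{proof}

\section{\textbf{Contact profiles}}

\subsection{Patches}
A \emph{copy} of a set is its image under $z\mapsto A^kz+z_0$, with $k\in\Z$ and $z_0\in\Z[1/n]\times\Z[1/m]$. A \emph{patch} of $E$ is a finite disjoint union of copies of non-empty clopen subsets of $E$. For all large $k$ a patch is a union of \emph{cells} $A^{-k}(E+z)$, $z\in\Z^2$, of rank $k$. Components, slices and $\mu$ extend to patches. The measure $\nu$ gives mass $a^{-k}$ to the slice of a cell of rank $k$, so that $\mu(U)=\int\nu(U_y)\,dy$.

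\begin{lemma}\label{lem:embed}
Any patch $U$ has a finite clopen partition whose pieces are copies of disjoint clopen subsets of any given patch $V$, and these subsets do not cover $V$.
\end{lemma}

\begin{proof}
Cut $U$ into copies of clopen sets $E'\subset E$ that miss one vertical and one horizontal side of the unit square. Cut $V$ into more clopen pieces than there are sets $E'$, and use one piece for each. If $E'$ misses, say, the top and right sides, then its copy in the leftmost of the lowest cells of that piece meets no other cell, and so is clopen.
\end{proof}

A \emph{row} of rank $k$ now means an interval $m^{-k}[i,i+1]$. In a patch, two horizontally adjacent cells form a \emph{seam}. A maximal run of adjacent cells is a \emph{cluster}; it has at most $L_0$ cells. A union of clusters over one row is a \emph{strip}. Put
$$b_j=\#\{i;\ i,i+1\in\SD_j\},\qquad B=\{j;\ 0,n-1\in\SD_j\}.$$
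Since $E$ contains no segment, some digit is not in $B$, and $b_j\le a-2$ for $j\in B$. If a strip of rank $k$ has $M$ cells and $T$ seams, its \emph{mass} is $Ma^{-k}$. Passing to the $j$-th subrow replaces $(M,T)$ by
\begin{equation}\label{eq:trans}
(aM,\ b_jM+\mathbf 1_B(j)T).
\end{equation}

\subsection{Slices}
Let $U$ be a patch and $y$ a grid point. For large $k$ we have $U_y^\pm=n^{-k}(P^\pm+C^\pm)$ with finite sets $P^\pm\subset\Z$. Call the elements of $P^+\cap P^-$ \emph{shared cells}. Then $Z_y$ is the union of $n^{-k}((P^+\cap P^-)+Z)$ and a finite set.

The complement of $\Sigma_y$ in $U_y$ consists of three \emph{open parts}: $U_y\setminus U_y^-$, $U_y\setminus U_y^+$, and the interior of $Z_y$. If $a=1$, slices are finite and $\Sigma_y=\emptyset$. For $a\ge2$ there are two cases.

(S1) If $c=a$, then $C^+=C^-$, the set $\Sigma_y$ is finite, and the two measures $\nu$ agree on $Z_y$.

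(S2) If $c<a$, then iterating the definition of $\kappa$ shows that $Z$ consists of the set $C^*$ with digits $\SD_0\cap\SD_{m-1}$ and, for each $k\ge0$, of $\kappa$ isolated points \emph{of generation $k$} in each of its $c^k$ basic intervals of rank $k$. These are at distance $\gtrsim n^{-k}$ from the rest of $Z$. So $Z_y$ is $\nu$-null, $\Sigma_y=Z_y$, and both one-sided open parts accumulate at each point of $Z_y$.

In every case
\begin{equation}\label{eq:break}
\nu(Z_{j/m})<1\ \text{ in $E$, for some } 1\le j<m.
\end{equation}
Otherwise all $\SD_j$ would coincide (if $a\ge2$), or all consecutive rectangles would touch (if $a=1$).

\subsection{Seams and charges}
A \emph{count} is either the number of isolated points of $\Sigma_y$ or the number of its non-isolated points. Fix one of the two, and let $e_j$ be its value for $E$ at $j/m$.

At a grid point inside a row, a seam identifies at most one pair of points. It can do so only if, relative to the row, all digits of the height before the last one lie in $B$. The identification creates an isolated singular point if one of the two points is only upper and the other only lower, or if $c=a$ and exactly one of them is a contact point. In the other cases it changes no finite count.

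So, at such a height with last digit $j$, the seam adds some $\varepsilon_j\in\{0,1\}$ to the count. We set $\varepsilon_j=0$ if $e_j=\infty$ or if all $b_i$ vanish. We say that \emph{seams are visible} if some $\varepsilon_j=1$ for the count of isolated points. In that case $E$ is rigid.

Suppose that seams are visible. Put $\eta=b_0/(a-\mathbf 1_B(0))$. The \emph{upper charge} of $U$ at $y$ is
$$\chi^+=T-\eta M,$$
where $(M,T)$ refers to the cells of rank $k$ just above $y$. By \eqref{eq:trans} it is independent of $k$ for large $k$, and it is $0$ if $0\notin B$.

If $0\in B$ and $b_0>0$, we say that upper slices are \emph{charged}. If $0\in B$ and $b_0=0$, we say that they are \emph{marked}. Then $\chi^+$ is the number of \emph{upper marks}, the points of $U_y^+$ lying in two cells of large rank above $y$.

The lower charge $\chi^-$ and lower marks are defined in the same way, with $m-1$ in place of $0$. If $c=a$, the \emph{contact charge} $\chi^0$ is $T-\eta M$ computed from the shared cells; if $c<a$ it is $0$. If seams are not visible, all charges are $0$ and there are no marks.

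\subsection{Profiles}
The \emph{label} of a singular point or mark records which open parts have it in their closure, whether it is a limit point of $\Sigma_y$, and whether it is an upper mark or a lower mark. A label is \emph{loose} if it occurs infinitely often in some slice of $E$. The loose labels are determined by $\iota(E)$.

\begin{defi}\label{def:profile}
The \emph{exact profile} of a patch $U$ is the function
$$\hP_U(y)=\big(\nu(Z_y),\ \chi^0,\ (n_\ell)_\ell\big),$$
where $n_\ell$ is the number of points of $U_y$ with label $\ell$. An infinite $n_\ell$ is recorded as the multiple $\nu(U_y^+)\cdot\infty$ of a formal symbol. At a non-grid height, $\hP_U(y)=(\nu(U_y),0,0)$. The \emph{contact profile} $\Phi_U$ is $\hP_U$ modulo changes of the loose coordinates at finitely many grid points.
\end{defi}

The contact profile is additive under disjoint unions. An element $(\alpha,J)\in\G$ moves the value at $y$ to $\alpha(y)$ and multiplies masses, including the coefficients of $\infty$, by $J$. If $\alpha$ is decreasing, it also exchanges `upper' and `lower' in the labels.

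The map $A^{-1}$ acts on profiles as $D=(y\mapsto y/m,\,1/a)$, so $G_E$ contains $D$ and the translations. Since components have finitely many shapes, $\SK_E$ is finitely generated.

Each seam contributes to the profile independently of the others. So there is a function $S$ on $(0,1)$, of mass zero, such that a strip of rank $k$ has, over the interior of its row and up to translation, the exact profile
\begin{equation}\label{eq:strip}
D^k(M\hP_E+TS).
\end{equation}
Here $S=0$ unless seams are visible, and the number of isolated singular points recorded by $S$ is $0$ or $1$ wherever that count is finite for $E$.

By \eqref{eq:trans}, $\hP_E+\eta S$ extends to a function $\Theta$ on $(0,\infty)$ with $aD\Theta=\Theta$ (omit $\eta S$ if $S=0$). If $0\in B$, then $S$ extends to a function $S^+$ with $DS^+=S^+$; otherwise put $S^+=0$. A strip of rank $k$ standing on $y$, with mass $\nu$, then has exact profile
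\begin{equation}\label{eq:germ}
y+x\mapsto\nu\,\Theta(x)+\chi^+S^+(x),\qquad 0<x<m^{-k-1}.
\end{equation}

Finally, let $\Q_m=\prod_{p\mid m}\Q_p$ be the ring of $m$-adic numbers. For a fixed count, and for $x=m^{-t}(j+w_1m+w_2m^2+\cdots)\in\Q_m$ with $j\ne0$, put $\rk(x)=t$ and
$$\varphi_E(x)=a^{t-1}\Big(e_j+\varepsilon_j\sum_{i\ge1}a^{-i}b_{w_i}\mathbf 1_B(w_1)\cdots\mathbf 1_B(w_{i-1})\Big).$$
We read this as $0$ if $e_j=\infty$, and set $\varphi_E(0)=0$. Then
\begin{equation}\label{eq:holder}
\varphi_E(mx)=\varphi_E(x)/a,\qquad|\varphi_E(x+z)-\varphi_E(x)|\lesssim a^{\rk(z)}.
\end{equation}
By \eqref{eq:trans}, at all but finitely many grid points $y$ with $e_{d(y)}<\infty$, the count of a patch $U$ equals
\begin{equation}\label{eq:count}
\nu(U_y^+)\varphi_E(y)+O_U(1).
\end{equation}
The carpet $E$ is rigid exactly when $\varphi_E\not\equiv0$ for one of the two counts. In that case $\varphi_E(y)\ge a^{\rk(y)-2}$ for all $y$ whose last two digits are a suitable fixed pair.

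\section{\textbf{Bi-Lipschitz maps between slices}}

In this section and the next, $a\ge2$.

A \emph{branch} $\omega$ is a decreasing sequence of rows, one of each rank $k\geq 0$. Let $\omega_k$ be the corresponding digits. A strip over a row of $\omega$ has a \emph{class} in the direct limit $\Lambda(\omega)$ of $\Z^2$ under the maps \eqref{eq:trans} along $\omega$. We call $\omega$ \emph{poor} if $\omega_k\in B$ and $b_{\omega_k}=0$ for all large $k$. In that case $T$ is a well-defined function on $\Lambda(\omega)$.

\begin{lemma}\label{lem:divide}
Let $X$ be a strip over a row of $\omega$, and let $\tau\in\Lambda(\omega)$ have mass strictly between $0$ and that of $X$. If $\omega$ is poor, assume also $0\le T(\tau)\le T(X)$. Then $X$ contains a strip of class $\tau$ over some row of $\omega$.
\end{lemma}

\begin{proof}
At a large rank $k$, write $(M,T)$ for $\tau$ and $(M_X,T_X)$ for $X$. If we can take $\omega_{k+1}\notin B$, then any $M$ cells of $X$ give the required strip at rank $k+1$.

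Otherwise all late digits lie in $B$. The step \eqref{eq:trans} then adds $b_jM$ to $T$, and adds $(a-1-b_j)M\ge M$ to $M-T$. Applying this to $\tau$ and to the complementary class, we get
$$0\le T\le T_X,\qquad0\le M-T\le M_X-T_X$$
for large $k$. At rank $k+1$, split each cell into its first run (its left half) and the remainder (its right half). Choose $T$ seams, and take the two halves meeting at each. Add $M-T$ left halves at left ends of clusters, and $M-T$ right halves at right ends. The result is a strip of class $\tau$.
\end{proof}

The \emph{weight} of a clopen subset of an upper slice is $(\nu,\chi^+)$ if upper slices are charged, and $(\nu,0)$ otherwise. These weights generate the upper \emph{weight group}. By Lemma \ref{lem:divide}, a clopen set contains clopen subsets of every weight in this group that has smaller positive mass. The same holds for lower slices, and for contact sets in case (S1), using $\chi^0$.

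Subtracting the contact weight from the upper and lower weights, we give each clopen subset of a slice one weight for each of the three open parts. A clopen set is \emph{pure} if it lies in one open part and has no marks.

For the rest of this section, masses in $F$ are divided by a positive unit $J$ of $\Z[1/a]$. We assume that $\iota(E)=\iota(F)$ and that $E$ and $F$ have the same weight groups. The next proof follows the finite-type method of \cite{RRX,XX10}.

\begin{lemma}\label{lem:pure}
Two pure sets of the same kind and weight are related by a bi-Lipschitz map that preserves the weights of all clopen subsets.
\end{lemma}

\begin{proof}
Regard both as unions of clusters of rank $k$. Divide the second set into pieces with the weights of the clusters of the first. Intersect these pieces with the clusters of the second set, and divide the first set accordingly.

Now pass to a larger rank at which all pieces are unions of clusters, and apply Lemma \ref{lem:dickson}. We obtain pairs of equal weight, each side consisting of boundedly many clusters and lying in a single old cluster.

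Up to scaling and moving clusters there are finitely many such pairs. So we can repeat the procedure with bounded increments of rank. Points first separated at rank $k$ are at distance $\asymp n^{-k}$ on both sides, so the nested partitions define the required map.
\end{proof}

\begin{prop}\label{prop:slice}
Let $W$ and $W'$ be slices at grid points of patches of $E$ and $F$. Suppose that they have the same upper and lower masses, the same upper and lower charges, and the same value of the exact profile. Then there is a bi-Lipschitz map $\psi:W\to W'$ that preserves all these data for every clopen subset.
\end{prop}

\begin{proof}
Let $X\subset W$ and $X'\subset W'$ be the sets of singular points and marks.

\emph{Step 1: a label-preserving bi-Lipschitz map $\psi_0:X\to X'$.} This is clear if $X$ is finite. Otherwise (S2) describes both sets up to finitely many points. First match the isolated points whose label is not loose.

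If $c=1$, there are finitely many limit points. The remaining points can be arranged into one sequence $(z_i)$ for each limit point, with $|z_i-z_j|\asymp n^{-i/\kappa}$ for $i<j$. Match the limit points by their labels, and the sequences term by term.

Let $c\ge2$, and let $\Omega$ be $\{1,\dots,c\}^{\mathbb N}$ with metric of ratio $1/n$. The proof of Lemma \ref{lem:pure}, with $c$ in place of $a$ and with masses only, shows that the non-isolated part of $X$ is equivalent to some number $M$ of disjoint copies of $\Omega$.

This union is equivalent to $\Omega$. Indeed, take $q$ with $c^q>M$, and choose inductively $M$ cylinders of length $(k+1)q$ inside one of the $M$ chosen cylinders of length $kq$. The successive differences consist of $M(c^q-1)$ cylinders. For a single copy they consist of $c^q-1$ cylinders, which can be subdivided into $M(c^q-1)$. Lemma \ref{lem:anchor} applies.

The same holds for $X'$. Any two equally long tuples of distinct points of $\Omega$ are related by a bi-Lipschitz self-map, so we can also match the marks. This defines $\psi_0$ on the non-isolated points.

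If $\kappa>0$, anchor each remaining point of generation $k$ at a non-isolated point $x$ within $O(n^{-k})$. The basic interval of rank $k$ containing $\psi_0(x)$ receives boundedly many of these anchors, and it contains at least $c^q$ points of generation $k+q$. For large $q$ this gives an injection of the remaining points of $X$ into those of $X'$, which changes generations boundedly and respects anchors up to $O(n^{-k})$. There is also one in the other direction.

As in \cite{Wh}, the Schr\"oder--Bernstein construction gives a bijection with the same properties. Lemma \ref{lem:anchor} completes Step 1.

\emph{Step 2: extension.} Let $k$ be large, and let $\beta\neq\emptyset$ be the trace on $X$ of a maximal run of $P^+\cup P^-$ at rank $k$. Let $N_t(\beta)\subset W$ and $N'_t(\beta)\subset W'$ be the unions of the runs of rank $k+t$ that meet $\beta$ and $\psi_0(\beta)$.

For a fixed large $t_0$, the sets $N_{t_0}(\beta)$ of a given rank are disjoint, and so are the $N'_{t_0}(\beta)$. These two sets meet exactly the open parts that accumulate on $\beta$, each in mass $\gtrsim a^{-k}$. By (S1) and (S2), the masses of $N_t(\beta)$ and $N_t'(\beta)$ are $o(a^{-k})$ as $t\to\infty$, uniformly in $\beta$.

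So for a fixed large $t_1$ we can add pure sets, by Lemma \ref{lem:divide}, to obtain clopen sets
$$N_{t_1}(\beta)\subset N(\beta)\subset N_{t_0}(\beta),\qquad N'_{t_1}(\beta)\subset N'(\beta)\subset N'_{t_0}(\beta)$$
with equal weights in each open part. Only finitely many configurations occur up to scaling, so these sets can be taken to be unions of cells of rank $k+O(1)$.

Let $k$ run through an arithmetic progression with difference larger than $t_1$. Then the sets $N(\beta)$ are nested and shrink to $X$. Remove from $W$, and from each $N(\beta)$, the sets of the next generation. What is left is a union of at most three pure sets, with the same weights as its counterpart in $W'$.

Map these sets by Lemma \ref{lem:pure}, with uniform constants since there are finitely many configurations. By Lemma \ref{lem:anchor}, the resulting extension of $\psi_0$ is bi-Lipschitz. It preserves labels, and it preserves weights because every clopen set is a finite disjoint union of sets $N(\beta)$ and of clopen subsets of the pure sets above.
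\end{proof}

\section{\textbf{Lifting a map of heights}}

An increasing homeomorphism $h$ between intervals has \emph{finite type} if it maps the grid points onto the grid points, and the functions $x\mapsto m^kh(m^{-k}(i+x))$ on $[0,1]$, taken over all rows of rank $k\geq0$ in the domain, form a finite family modulo additive integers. Such a map is bi-Lipschitz. Moreover, for some $q_0$, both $h$ and $h^{-1}$ send $m^{-k}\Z$ into $m^{-k-q_0}\Z$ for all $k\ge0$.

Throughout this section $\iota(E)=\iota(F)$, and we are in one of two situations.

(F) $E$ and $F$ are flexible, $J=1$, and $h:[0,1]\to[0,1]$ is of finite type with $\hP_F\circ h=\hP_E$.

(R) $E$ and $F$ are rigid, $\gamma=(h,J)\in\G$ with $h$ increasing, and $\gamma\SP_E=\SP_F$. Here too $h$ has finite type.

We read heights in $F$ through $h^{-1}$ and divide masses in $F$ by $J$. Sets in $E$ and $F$ are \emph{balanced} over an interval if their exact profiles then agree on it.

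\begin{thm}\label{thm:lift}
If a patch $U$ of $E$ and a patch $V$ of $F$ are balanced at all heights, then there is a bi-Lipschitz map $f:U\to V$ with $\pi f=h\pi$.
\end{thm}

\subsection{Germs}
The \emph{germ} of a profile at a branch is its restriction to the interiors of arbitrarily late rows of the branch.

\begin{lemma}\label{lem:germ}
$(i)$ If strips of $E$ and $F$ have the same germ at $\omega$, then every substrip of one has the same germ as some substrip of the other.

$(ii)$ The carpets have the same weight groups. Strips standing on a grid point $y$ have the same germ above $y$ if and only if they have the same mass and upper charge. If they have rank $K$, they are then balanced over $(y,y+m^{-K-q_0-1})$. The same holds below $y$.
\end{lemma}

\begin{proof}
In (F), the profile of a strip is its mass times $\hP_E$, so everything follows from Lemma \ref{lem:divide}. In (R), let $\Gamma$ be the common group of germs at $\omega$. If mass is injective on $\Gamma$, then $(i)$ again follows from Lemma \ref{lem:divide}.

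Otherwise, by \eqref{eq:strip}, both carpets have visible seams, and for each of them the late digits of the branch lie in $B$. For each carpet, \eqref{eq:strip} then identifies $\Lambda(\omega)$ with $\Gamma$. Here we use that a copy of $E$ can be placed with a seam over any given row, so that by Lemma \ref{lem:divide} some strip has $T=1$.

The kernel of mass is generated by the germ of one seam. This generator is the same for $E$ and $F$, since seams never decrease a count.

Suppose that $\omega$ is poor for $F$. Apply the homomorphism $T$ of $F$ to the germ of a rank $k$ cell of $E$. We obtain integers $u_k$ with $u_k=au_{k+1}+b_{\omega_{k+1}}$. Since $0\le b_{\omega_{k+1}}\le a-2$, both $u_k$ and $b_{\omega_k}$ vanish eventually. So $\omega$ is poor for $E$, with the same function $T$. The converse is symmetric, and Lemma \ref{lem:divide} gives $(i)$.

For $(ii)$, take the branch just above $y$. We have seen that the germ of $S^+$ is determined by $\Gamma$. The germ of $\Theta$ is the only element of $\Gamma\otimes\Q$ of mass one that is fixed by $aD$, with $D$ centred at $y$. By homogeneity, $E$ and $F$ have the same $\Theta$ and $S^+$, and \eqref{eq:germ} gives $(ii)$.
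\end{proof}

In particular, Proposition \ref{prop:slice} applies to two sets balanced near a grid point. Clopen extensions of a clopen set $Q\subset W$ and of $\psi(Q)$ are again balanced near that point.

\subsection{Cuts}
Slicing a strip horizontally does not produce clopen sets. The next lemma provides a substitute that works in $E$ and $F$ simultaneously.

\begin{lemma}\label{lem:cut}
Given $L$, every open interval contains a closed interval $Y$ with the following property. The part over $Y$ of a cell of rank $L$, in $E$ and in $F$, can be split into a lower and an upper piece so that:

$(i)$ in every strip of rank $L$, the union of the lower pieces is relatively clopen, contains the bottom slice and misses the top slice;

$(ii)$ for strips of $E$ and $F$ of equal mass, these unions are balanced over the interior of $Y$, and so are their complements.
\end{lemma}

We call such a splitting a \emph{cut} of rank $L$.

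\begin{proof}
A \emph{gap} is a row whose last digit is not in $B$. Over a gap, all strips of smaller rank are unions of disjoint translates of one set. Take $j$ as in \eqref{eq:break}, and let $r$ be a power of $a$ with $r(1-\nu(Z_{j/m}))>2$.

Choose a row $Y$ inside gaps of large rank for both carpets. Since $J$ is a unit of $\Z[1/a]$, we can group the translates in a cell of $E$ into packets $Q$, and those in a cell of $F$ into packets $Q'$. We do this so that all packets have the same mass and each consists of a multiple of $r$ translates.

The packets $Q$ and $Q'$ are balanced. In (F) this is clear. In (R), the profile of a cell of $E$ is a combination of profiles of patches of $F$. Over a gap of large rank avoiding finitely many heights, each of these is proportional to the profile of $Q'$. So it suffices to split $Q$ and $Q'$.

Choose $y_1<\dots<y_r$ inside $Y$ with $d(y_i)=j$, and put $\theta_i=1-i/r$. There is a clopen set $Q_i\subset Q_{y_i}$ carrying the fraction $\theta_{i-1}$ of the lower mass and the fraction $\theta_i$ of the upper mass. If $\theta_{i-1}\ge1/2$, take the fraction $\theta_{i-1}$ of the translates and remove a clopen set of relative mass $1/r$ that misses the lower slice. Otherwise take the fraction $\theta_i$, and add from the other translates such a set that misses the upper slice.

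Let $Q_i'$ be the image of $Q_i$ under the map of Proposition \ref{prop:slice}. Near $y_i$, define the lower pieces to be clopen extensions of $Q_i$ and $Q_i'$. Elsewhere between $y_i$ and $y_{i+1}$, use the fraction $\theta_i$ of the translates. Use all translates below $y_1$ and none above $y_r$.

It remains to switch from one prescription to the next. Do so over an interval that lies in gaps of much larger rank. There the two prescriptions consist of equally many disjoint translates of one set $P$. Since $P$ is totally disconnected, it splits into clopen sets $P_1$ and $P_2$ containing its bottom and its top. Take the translates of $P_1$ from the lower prescription and those of $P_2$ from the upper one. The result is relatively clopen, and neither its profile nor that of its complement is changed by the switch.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lift}}
For each row $R$ of rank $L$ and each end of $R$, let $R'\supset R''$ be the subrows of ranks $L+1$ and $L+2$ at that end. Fix a cut of rank $L$ in the interior of $R'\setminus R''$. We let it depend only on the rescaled restriction of $h$ to $R$. Since $h$ has finite type, all pieces are unions of cells of rank $L+q$, with $q$ fixed.

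\emph{Step 1: one decomposition.} Let $(U,V)$ be balanced, and let both sets be given with finite clopen partitions into \emph{islands}.

Apply Lemma \ref{lem:germ}$(i)$ in both directions, as in the proof of Lemma \ref{lem:pure}. Near each branch, $U$ and $V$ split into balanced pairs of strips, each strip lying in one island. The space of branches is compact. So for a large $L_*$, such a splitting into strips of rank $L_*-q_0-1$ exists over every row of rank $L_*$. At each $y\in m^{-L_*}\Z$, fix a map $\psi_y$ from Proposition \ref{prop:slice}.

In each row of rank $L_*$, take its two cuts, and at each end take the cuts of all subrows at that end. Consecutive cuts bound a \emph{slab}. There is a central slab, of rank $L_*$, and at each end there is one slab inside the end row of rank $L$ for every $L>L_*$.

Over the row containing a slab of rank $L$, we split $U$ and $V$ into balanced pairs of strips of rank $K=L-q_0-1$. For large $L$, with $y$ the adjacent end, use the clusters of rank $K-q_1$ of the one-sided slice at $y$ and their images under $\psi_y$. Here $q_1$ is so large that these images are unions of clusters of rank $K$. The pairs are balanced by Lemma \ref{lem:germ}$(ii)$, and they lie in single islands because they are small. For the finitely many other $L$, use the splitting found above.

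By Lemma \ref{lem:dickson}, split each pair further into balanced pairs with boundedly many clusters. The bound does not depend on $(U,V)$, because the rescaled profiles of clusters over such a row come from a fixed finite list. The part of one of these strips between the two cuts is a \emph{brick} of rank $L$.

We have now written $U$ and $V$ as disjoint unions of finitely many slices, matched by the $\psi_y$, and of balanced pairs of bricks. A brick of rank $L$ is clopen, lies in one island, and consists of boundedly many cells of rank $L+q$. Its $\rho$-distance from its complement is therefore $\gtrsim n^{-L}$.

With constants depending on $(U,V)$, two paired bricks lie within $\rho$-distance $O(n^{-L})$ of a point of a slice and of its image. So Lemma \ref{lem:anchor} applies to this decomposition.

\emph{Step 2: iteration.} The islands of a brick are its maximal families of cells of rank $L+q$ connected through touching rectangles. Two pairs of bricks have the same \emph{type} if, after rescaling, they have the same $h$ and differ only by horizontal translations of islands. There are finitely many types.

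Fix a decomposition as in Step 1 for the initial pair and for one pair of each type, with $L_*$ larger than its rank. Transport it to all pairs of that type, and iterate.

Every new brick lies in one island of its parent, so it is an exact copy of a brick in one of the finitely many fixed decompositions. Hence a brick of rank $L$ has $\rho$-diameter $O(n^{-L})$ with a uniform constant. The transporting maps therefore have uniformly bounded distortion.

A point of $U$ either lies in a slice at some stage, where we use the corresponding $\psi_y$, or lies in an infinite nested sequence of bricks, whose partners determine its image. This defines a bijection $f$ with $\pi f=h\pi$. Apply Lemma \ref{lem:anchor} in the last pair containing two given points. It shows that $f$ is $\rho$-bi-Lipschitz, hence bi-Lipschitz. \qed

\section{\textbf{Local models and flexible carpets}}

\subsection{Local models}
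Here $a\geq1$. A bi-Lipschitz map $g:U\to V$ between patches of $E$ and $F$ \emph{lies over} a strictly monotone map $h$ if $\pi g=h\pi$. It has the \emph{model} $\gamma=(\alpha,J)$ over an open interval $Y\subset\pi(U)$ if $h$ equals the affine map $\alpha$ on $Y$ and, for every clopen $U'\subset U$,
$$\nu((gU')_{\alpha(y)})=J\nu(U'_y)\quad\text{for almost every }y\in Y.$$
Both sides are step functions. So the same identity holds for all one-sided slices facing $Y$, including those at its ends. We write $\lambda$ for the slope of $\alpha$.

\begin{lemma}\label{lem:model}
In this situation $\gamma\in\G$, $\iota(E)=\iota(F)$, and for both counts
\begin{equation}\label{eq:phi}
\varphi_E(x)=J\varphi_F(\lambda x).
\end{equation}
The map $g$ preserves the charges and marks of the one-sided slices facing $Y$. For clopen $U'\subset U$ we have $\Phi_{gU'}=\gamma\Phi_{U'}$ on $\alpha(Y)$, and $\gamma\SP_E=\SP_F$.
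\end{lemma}

\begin{proof}
Reflecting $F$ if necessary, assume $\lambda>0$. The map $g$ preserves upper and lower slices, and hence singular sets.

The heights with $U_y^+\neq U_y^-$ are grid points. By \eqref{eq:break}, they include all but finitely many $y\in Y$ with a certain last digit. So $\alpha$ has coefficients in $\Z[1/m]$, and by symmetry so has $\alpha^{-1}$. The masses of clopen subsets of a slice generate $\Z[1/a]$, so $J$ is a unit of this ring.

By (S2), an infinite singular set needs $\asymp c^k$ balls of radius $n^{-k}$ to cover it if $c\ge2$, and then it has infinitely many isolated points exactly when $\kappa>0$. If $c=1$, it needs $\kappa k+O(1)$ balls near each limit point. So $\iota(E)=\iota(F)$. Applying \eqref{eq:count} at $y+xm^{-t}$ and letting $t\to\infty$ gives \eqref{eq:phi}.

By \eqref{eq:germ}, for $x>0$ and large $t$, the number of isolated singular points of $U'$ at $y+xm^{-t}$, if finite, has the form $Ca^t+\chi^+(U')\epsilon_E(x)$. Here $\epsilon_E(x)\in\{0,1\}$ comes from $S^+$. Therefore
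$$\chi^+(U')\epsilon_E(x)=\chi^+(gU')\epsilon_F(\lambda x).$$
If upper slices of $E$ are charged or marked, then $\epsilon_E\not\equiv0$, and by Lemmas \ref{lem:embed} and \ref{lem:divide} some $U'$ over $Y$ has a non-zero upper charge. The same holds for $F$. It follows that $\epsilon_E(x)=\epsilon_F(\lambda x)$ and that $\chi^+$ is preserved.

Charged slices have subsets of negative charge, while in marked slices $\chi^+$ is the counting measure on the marks. So marks are preserved too. The lower side is symmetric.

In case (S1), a slice splits into clopen sets in each of which the shared cells are all the upper cells, all the lower cells, or absent. There $\chi^0$ equals $\chi^+$, $\chi^-$ or $0$. So $\chi^0$ is preserved, and hence the profile is. By Lemma \ref{lem:embed}, the profiles of clopen sets over $Y$ generate $\SP_E$ under $D^{\pm1}$ and translations, and likewise for $F$. Thus $\gamma\SP_E=\SP_F$.
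\end{proof}

Now let $f:E\to F$ be bi-Lipschitz. For $U\in\SC_k$ consider $A^kfA^{-k}:A^kU\to A^kf(U)$. By Lemma \ref{lem:density}, after integer translations its domain and range belong to a fixed finite list of patches. These maps are uniformly $\rho$-bi-Lipschitz, and they change differences of heights by a bounded factor up to an error $O((m/n)^k)$.

By the Arzel\`a--Ascoli theorem, any sequence of them with $k\to\infty$ has a subsequence converging uniformly to a $\rho$-bi-Lipschitz map that lies over a bi-Lipschitz map of an interval. We call such a limit a \emph{tangent map} of $f$. (For tangents of carpets in the quasisymmetric setting, see \cite{KOR}.)

\begin{lemma}\label{lem:tangent}
A tangent map multiplies $\mu$ by a constant on some component. On every such component it has a model over some interval, and the constant is $|\lambda|J$.
\end{lemma}

\begin{proof}
The first assertion is proved as in Lemma \ref{lem:density}. Choose an interval over which the slices of the component and of its image have constant positive mass. Since $\mu=\int\nu\,dy$, the map $h$ multiplies lengths in this interval by a constant. The same formula then shows that $\nu$ is multiplied by a constant.
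\end{proof}

Consequently, if $E\sim F$, then $\iota(E)=\iota(F)$, and both carpets are rigid or both are flexible.

\subsection{Flexible carpets}

\begin{lemma}\label{lem:thompson}
For every grid point $\lambda>0$ there is a homeomorphism $h_0:[0,\lambda]\to[0,1]$ of finite type with $d(h_0(y))=d(y)$ at all interior grid points.
\end{lemma}

\begin{proof}
An increasing affine map between rows preserves $d$ in the interior. Subdivide a row, and then subdivide either its first or its last subrow. In both partitions the division points have last digits $1,\dots,m-1,1,\dots,m-1$. The piecewise affine map between them, familiar from Thompson's groups, preserves $d$ and has end slopes $m$ and $1/m$.

Using powers of this map inside the two end subrows, we obtain a $d$-preserving map between any two rows which consists of finitely many affine maps between rows and is a translation near both ends. Call it \emph{standard}.

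A \emph{defect} of rank $k$ is a pair of intervals, each a union of at most $m^2$ rows of rank $k$.

\emph{Claim.} Any two intervals in $[0,\infty)$ with grid endpoints can be partitioned so that corresponding division points have the same last digit, and corresponding pieces are either two rows or a defect of arbitrarily large rank. Finitely many interior grid points on each side may be prescribed as division points.

Every last digit occurs densely, so we can first match the prescribed points, and then assume that there are none. Write both intervals as unions of rows of a large rank $k$. Set aside the last row of the first interval and the last $t\in\{1,\dots,m-1\}$ rows of the second, so that the remaining numbers of rows agree modulo $m-1$. Subdivide leftmost rows until these numbers are equal. Match the rows by standard maps, using a translation for the last pair.

Near each junction the map is now a translation. So we can cut out around it a defect with two rows of very large rank on each side. At the right end, the rows set aside, together with one more row of rank $k+1$ on each side, form a defect. All division points now lie inside standard pieces, so their last digits agree. This proves the claim.

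Map the pairs of rows affinely. Apply the claim to each defect, prescribing its interior grid points of rank at most $k$, and iterate. Up to scaling there are finitely many defects, counted with the last digits at those points, and we fix one partition for each.

Every grid point eventually becomes a division point or falls in an affine piece. So the limit $h_0$ preserves $d$. On any row, $h_0$ is either part of an affine piece of smaller rank, or is determined by a defect of nearly the same rank. Hence $h_0$ has finite type.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main} for flexible carpets}]
For a flexible carpet and a grid point $y\in(0,1)$, the value $\hP_E(y)$ and the number $t_E(d(y))$ determine each other, given the index. The profile of a strip is its mass times $\hP_E$.

If $E\sim F$, apply Lemmas \ref{lem:tangent} and \ref{lem:model} at the heights $y+xm^{-t}$ with $t$ large. This gives $t_F(d(\lambda x))=t_E(d(x))$.

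Conversely, assume this identity and $\iota(E)=\iota(F)$. After reflecting $F$ we may take $\lambda>0$. Then $h(y)=h_0(\lambda y)$ has finite type and $\hP_F\circ h=\hP_E$. If $a\ge2$, Theorem \ref{thm:lift} gives $E\sim F$.

If $a=1$, map $E_y^\pm$ to $F_{h(y)}^\pm$. There is one cell over each row. Consecutive cells meet at $y$ if $t_E(d(y))=1$; otherwise the points $E_y^\pm$ are $\asymp n^{-\rk(y)}$ apart. Hence $\rho(z,z')\asymp n^{-t}$, where $t$ is the least rank of a height of the second kind separating $z$ from $z'$. Since $h$ changes ranks boundedly, our map is bi-Lipschitz.
\end{proof}

\section{\textbf{Rigid carpets}}

In this section $E$ and $F$ are rigid, so $a\ge2$. Fix a count for which $\varphi=\varphi_E\not\equiv0$.

\subsection{Heights are moved piecewise affinely}

\begin{lemma}\label{lem:sym}
If $\lambda$ is a unit of $\Z[1/m]$, $J>0$ and $\varphi(x)=J\varphi(\lambda x)$ for all $x$, then $|\lambda|=m^\theta$ and $J=a^\theta$ for some $\theta\in\Q$.
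\end{lemma}

\begin{proof}
For $p\mid m$ put $\theta_p=v_p(\lambda)/v_p(m)$. It suffices to show that $J=a^{\theta_p}$ for each $p$. Suppose this fails for $p$. For $z$ in the factor $\Q_p$ of $\Q_m$ and $k\in\Z$, \eqref{eq:holder} gives
$$|\varphi(x+z)-\varphi(x)|=J^k|\varphi(\lambda^kx+\lambda^kz)-\varphi(\lambda^kx)|\lesssim(Ja^{-\theta_p})^k.$$
So $\varphi$ is invariant under translation by $\Q_p$.

Take a digit $j\notin B$ and a number $r\in m\Z[1/p]$ with $j<r<j+1$. The units digit of $r$ is $j$, so $\varphi$ is constant on $r+m\Z_m$, where $\Z_m$ is the ring of $m$-adic integers. This coset meets the factor $\Q_p$. Hence $\varphi$ is constant on $m\Z_m$, and \eqref{eq:holder} forces $\varphi\equiv0$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:affine}
Let $f:E\to F$ be bi-Lipschitz. There is $q$ such that the height map $h$ of every tangent map $g:U\to V$ of $f$ is affine on each row of rank $q$.
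\end{lemma}

\begin{proof}
The mass of $U_y$ jumps only at integers. Where the mass of $V_y$ jumps, some clopen subset of $V$ has its top or bottom. The sets $V$ form a finite list and tangent maps are uniformly $\rho$-bi-Lipschitz, so the preimage of this subset is a union of cells of bounded rank. Hence for a fixed $q$, both masses are constant over the interior $Y$ of each row of rank $q$. Let $J$ be their ratio.

Let $U'\subset U$ be clopen. Every subinterval of $Y$ contains grid points $y$ with $\varphi_E(y)\to\infty$. Since $g$ preserves counts, \eqref{eq:count} shows that the ratio of the masses of $gU'$ and $U'$ there is $\lim\varphi_E(y)/\varphi_F(h(y))$. Taking $U'=U$, this limit is $J$. So $g$ multiplies $\nu$ by $J$ over $Y$.

The densities $\mu(gU')/\mu(U')$ of components $U'$ lying over $Y$ take finitely many values. On a component of maximal density, and on one of minimal density, $g$ multiplies $\mu$ by a constant. By Lemma \ref{lem:tangent} these constants are $|\lambda_1|J$ and $|\lambda_2|J$, where both $(\lambda_i,J)$ satisfy \eqref{eq:phi}. Lemma \ref{lem:sym} gives $|\lambda_1|=|\lambda_2|$. So the density is constant over $Y$, and $h$ is affine there.
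\end{proof}

\begin{prop}\label{prop:rigid}
Let $f:E\to F$ be bi-Lipschitz. Then $E$ has a finite clopen partition such that, on each piece, $f$ lies over a monotone map and has one model above some grid point and one model below it.
\end{prop}

\begin{proof}
A \emph{window} of rank $k$ is a pair $(U,R)$, with $U\in\SC_k$ and $R\subset\pi(U)$ a row of rank $k+q$. Fix a large integer $H$. We claim that each window of rank $k\ge k_0$ has an affine map $\alpha$ with
$$\pi(fU')=\alpha(\pi U')$$
for all components $U'\subset U$ of rank at most $k+H$ lying over the interior of $R$.

If not, pass to a tangent map along counterexamples. The rescaled sets $fU'$ take finitely many values, so along a subsequence they equal the images under the tangent map. This contradicts Lemma \ref{lem:affine}.

For large $H$, two nested windows of consecutive ranks share two such components with disjoint projections, so they have the same $\alpha$. Fix a window $(U,R)$ of rank $k_0$. Following nested windows down to a point, we get $\pi f=\alpha\pi$ on the part of $U$ over the interior of $R$.

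For clopen $U'$ in this part, apply \eqref{eq:count} at $y+xm^{-t}$. Away from finitely many $y$, the ratio of the masses of $fU'$ and $U'$ is $\varphi_E(x)/\varphi_F(\lambda x)$, for any fixed grid point $x$ with $\varphi_E(x)>0$. This is a constant, so $f$ has one model there.

Now cut $U$ into clopen pieces, each meeting at most one height $y\in m^{-k_0-q}\Z$ and only the adjacent rows. A piece with no contact point at $y$ splits further into its upper and lower parts. If a piece has a contact point, then the two affine maps agree at $y$.

They also have the same orientation. Otherwise, near the contact point, we could find points above and below $y$ at distance $\asymp\delta$ and $\rho$-distance $O(\delta^{1/\sigma})$ whose images have equal heights. These images would be $O(\delta^{1/\sigma})$ apart, which is impossible for small $\delta$.
\end{proof}

\subsection{The class in $\SK_F$}
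The two models on a piece may differ. The next lemma shows that this does not affect the class.

\begin{lemma}\label{lem:half}
For a patch $U$ and a grid point $y$, there is $\Psi\in\SP_E$ that equals $\Phi_U$ above $y$, vanishes below $y$, and has mass zero at $y$. If $U$ has no upper marks at $y$, we can take $\Psi(y)=0$. The same holds with upper and lower exchanged.
\end{lemma}

\begin{proof}
Suppose that an element $\Phi_{U_1}-\Phi_{U_2}$ of $\SP_E$ vanishes on an interval. Cutting both patches there, by Lemma \ref{lem:cut} with $F=E$, shows that its parts on the two sides lie in $\SP_E$. So it suffices to find $\Psi$ with the required germs and value at $y$. By \eqref{eq:germ}, the upper germ is determined by mass and upper charge.

Without upper marks, use clopen subsets of copies of $E$ whose bottom is at height $y$. By Lemma \ref{lem:divide} they realize the required weight, and their profiles vanish at $y$. The lower case is symmetric. Subtracting both halves from an unmarked patch leaves an element of $\SP_E$ supported at $y$, with the mass of the contact set. So if $E$ has a contact set of positive mass at a grid point, such elements realize every mass in $\Z[1/a]$.

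In the marked case it remains to realize upper charge $1$. Let $j$ be least with $b_j>0$; then $j\ge1$. At height $j/m$, the carpet $E$ has an upper mark and no lower marks. Take a clopen set containing exactly one mark at this height. Subtract its lower half, cancel its mass at $j/m$ as above, and translate to $y$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main} for rigid carpets}]
\emph{Necessity.} Let $U$ be a piece from Proposition \ref{prop:rigid}, with models $\gamma^\pm$ above and below $y$. (If $U$ lies on one side of $y$, take them equal.) By Lemma \ref{lem:model}, $\gamma^\pm\SP_E=\SP_F$, and labels at $y$ are preserved.

If $\nu(Z_y)>0$, the two models have the same $J$. Then they coincide by Lemma \ref{lem:sym}, and $\Phi_{fU}=\gamma^-\Phi_U$. Otherwise, with $\Psi$ from Lemma \ref{lem:half},
$$\Phi_{fU}=\gamma^-\Phi_U+\gamma^+\Psi-\gamma^-\Psi .$$
Any two elements of $\G$ carrying $\SP_E$ onto $\SP_F$ differ by an element of $G_F$. Summing over the pieces gives $[\Phi_F]=[\gamma\Phi_E]$ for any such $\gamma$.

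\emph{Sufficiency.} The Lipschitz classes $\langle V\rangle$ of patches of $F$ form a commutative semigroup $\mathcal L$ under disjoint union. By Lemma \ref{lem:embed}, every equation $\langle V\rangle+x=\langle V'\rangle$ has a solution, so $\mathcal L$ is a group. (This is Cuntz's argument \cite{Cu} for purely infinite algebras.)

Suppose that $\Phi_V=\Phi_{V'}$. The exact profiles differ only in loose coordinates at finitely many heights. Add to both sets one disjoint patch in which all loose labels occur infinitely often at these heights. The two unions are balanced, so they are equivalent by Theorem \ref{thm:lift}. Cancelling in $\mathcal L$ gives $V\sim V'$. Hence $\Phi_V\mapsto\langle V\rangle$ extends to a homomorphism $\Pi:\SP_F\to\mathcal L$.

Next let $\gamma\SP_E=\SP_F$. We claim that every patch $U$ of $E$ has Lipschitz class $\Pi(\gamma\Phi_U)$. After reflecting $E$ we are in situation (R).

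As in the proof of Lemma \ref{lem:cut}, strips of equal mass are balanced over a suitable interval. Two cuts in it give a non-empty balanced pair $(U_0,V_0)$. Let $g:U_0\to V_0$ be the map from Theorem \ref{thm:lift}. By \eqref{eq:count} it multiplies $\nu$ by a constant, which must be $J$, so it has model $\gamma$. Lemma \ref{lem:model} proves the claim for clopen subsets of $U_0$ and their copies, and Lemma \ref{lem:embed} extends it to all patches.

The claim for the pair $(F,F)$ shows that $\Pi$ factors through $\SK_F$. So $[\gamma\Phi_E]=[\Phi_F]$ implies that $E$ has class $\Pi(\Phi_F)=\langle F\rangle$.
\end{proof}

\section{\textbf{Proof of Theorem \ref{thm:explicit}}}

In a corner-free carpet, diagonally adjacent cells are disjoint. So $\kappa=0$, seams are not visible, and $Z_y$ is the union of $a^{\rk(y)-1}c_{d(y)}$ scaled translates of $C^*$ for each grid point $y\in(0,1)$. Thus $E$ is rigid exactly when $c(E)=1<a$.

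In the other cases Theorem \ref{thm:main}$(i)$ gives the result. Indeed, we have $\iota=0$ and $t_E=0$ if $c(E)=0$; we have $\iota=0$ and $t_E(j)=c_j/a$ if $c(E)=a$; and we have $\iota=(c,0)$ and $t_E(j)=\min\{c_j,1\}$ if $2\le c(E)<a$.

Now let $c(E)=c(F)=1<a$, so that $\varphi_E(x)=a^{\rk(x)-1}c_{d(x)}$. Off $\Z$, this function is $1$-periodic and integer-valued. On $\Z$ it is at most $1$.

A profile is now a pair $(M,e)$. Here $M$ is a compactly supported step function with values in $\Z[1/a]$ and jumps at grid points, and $e$ is an integer-valued function on the grid points. The group $\SP_E$ consists of all such pairs with $e=M\varphi_E$ outside a finite set. Indeed, copies of $E$ generate every $M$, and Lemma \ref{lem:half}, applied near one contact point, gives a single unit count. Hence $\gamma\SP_E=\SP_F$ is equivalent to \eqref{eq:phi}.

Condition $(iii)$ is \eqref{eq:phi} with $|\lambda|J=1$. We show that it is equivalent to Theorem \ref{thm:main}$(ii)$.

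\emph{Necessity.} Let $\gamma$ be as in Theorem \ref{thm:main}$(ii)$. By Lemma \ref{lem:sym}, the pairs $(|\lambda|,J)$ coming from $G_F$ are the powers of one pair of integers $(m_0,a_0)$, where $(m,a)=(m_0^r,a_0^r)$ for some $r\geq1$. So for a fixed sign, both $\varphi_E$ and $\varphi_F$ satisfy $\varphi(\pm m_0x)=\varphi(x)/a_0$.

Put $N_0=m_0a_0$. The homomorphism $(M,e)\mapsto\int M$ sends the relations of $\SK_F$ into $(N_0-1)\Z[1/N]$. Therefore
\begin{equation}\label{eq:cong}
|\lambda|J-1\in(N_0-1)\Z[1/N].
\end{equation}
If $x\in m_0^{-1}\Z\setminus\Z$, then both $x$ and $m_0^{1-r}x$ have rank $1$. So $\varphi(x+\Z)=\{\varphi(x)\}$, and $\varphi(x)$ is an integer not exceeding $a_0$.

Take a level set $X=\{x\in\Z[1/m];\ \varphi_E(x)=e\}\ne\emptyset$ with $e>0$. Ranks are bounded above on $X$. Replacing $X$ by some $(\pm m_0)^iX$, and composing $\gamma$ with an element of $G_F$, we may assume that $X$ and $\lambda X$ both lie in $m_0^{-1}\Z$ and neither lies in $\Z$.

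Each of them then contains a coset of $\Z$, so $|\lambda|=u/v$ with $u,v\mid m_0$. Also $J=e/e'$ with integers $1\le e,e'\le a_0$. By \eqref{eq:cong}, the integers $ue,ve'\in[1,N_0]$ are congruent modulo $N_0-1$. Hence $|\lambda|J\in\{1,N_0,N_0^{-1}\}$. Composing once more with an element of $G_F$ gives $|\lambda|J=1$.

\emph{Sufficiency.} After reflecting $F$ and exchanging the carpets, we may assume that $\lambda=u/v\ge1$ in lowest terms. Put $\gamma=(y\mapsto\lambda y,\,1/\lambda)$. If $\lambda=1$, then $\Phi_E=\Phi_F$. So let $u>v$, and put
$$\psi(x)=u\varphi_E(x/u)=v\varphi_F(x/v).$$
Off $\Z$ this function has periods $u$ and $v$, hence period $1$.

We claim that $\psi(i)=0$ for integers $0<i<u$. We have $\psi(i)\in u\Z$. If $v\mid i$, then $\psi(i)\le v<u$, so $\psi(i)=0$. Otherwise $v\ge2$ and $\psi(i)\in uv\Z$, while $\psi(i)=\psi(i+vz)\le u$ for an integer $z$ with $u\mid i+vz$. Again $\psi(i)=0$.

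Let $\Psi_1,\Psi_2\in\SP_F$ be the restrictions of $\gamma\Phi_E$ and $\Phi_F$ to $(0,1/v)$. By the above, $\gamma\Phi_E$ is a sum of $u$ translates of $\Psi_1$, and $\Phi_F$ is a sum of $v$ translates of $\Psi_2$. Both $u\Psi_1$ and $v\Psi_2$ have mass $v$ and count $y\mapsto\psi(vy)$. Hence $[\gamma\Phi_E]=[\Phi_F]$, and $E\sim F$ by Theorem \ref{thm:main}. \qed

\end{document}
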